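\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\tp}{top}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\textbf{Tight exponents for weak colouring numbers and centered colourings of $K_t$-minor-free graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz [European J.~Combin.\ 2017] showed that $K_t$-minor-free graphs have weak $r$-colouring number $O(r^{t-1})$. Hodor, La, Micek and Rambaud showed that they have $p$-centered colourings with $O(p^{t-1})$ colours. For both problems the best lower bound has exponent $t-2$. We prove that $t-2$ is the correct exponent: the first bound becomes $O(r^{t-2})$, which is optimal, and the second becomes $O(p^{t-2}\log p)$. We also prove a conjecture of van den Heuvel and Wood on graphs excluding $K^*_{s,t}$ as a minor.
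\end{abstract}

\section{Introduction}

Is a $K_t$-minor-free graph any harder to order, or to colour, than a graph of treewidth $t-2$? Graphs of treewidth at most $t-2$ are the obvious examples of $K_t$-minor-free graphs, but they leave out large grids and all the structure that comes from surfaces. We show that, for two standard measures of sparsity, this additional structure does not raise the exponent. We begin with the definitions.

Given a linear order of the vertices of a graph $G$, a vertex $v$ is \defn{weakly $r$-reachable} from $u$ if $v$ is the earliest vertex of some $u$--$v$ path of length at most $r$. The \defn{weak $r$-colouring number} $\wcol_r(G)$ is the least $c$ such that, in some order, at most $c$ vertices are weakly $r$-reachable from each vertex~\cite{KY}. A vertex colouring of $G$ is \defn{$p$-centered} if every connected subgraph either receives more than $p$ colours or has a colour that appears exactly once in it. The least number of colours in such a colouring is $\chi_p(G)$. Each of these two families of parameters characterises the classes of bounded expansion, and their growth governs the running time of many algorithms on sparse graphs; see~\cite{NO}. Throughout, asymptotic notation hides factors that depend only on the excluded minor.

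Over graphs of treewidth at most $k$, the maximum of $\wcol_r$ is $\binom{r+k}{k}$~\cite{GKRSS}, and the maximum of $\chi_p$ is $\binom{p+k}{k}$~\cite{PS,DFMS}. For $K_t$-minor-free graphs this gives the lower bounds $\Omega(r^{t-2})$ and $\Omega(p^{t-2})$. The best known upper bounds, due to van den Heuvel et al.~\cite{HOQRS} and to Hodor, La, Micek and Rambaud~\cite{HLMR26} respectively, have one more power.

\begin{thm}[\cite{HOQRS,HLMR26}]\label{Old}
Every $K_t$-minor-free graph $G$ has $\wcol_r(G)=O(r^{t-1})$ and $\chi_p(G)=O(p^{t-1})$.
\end{thm}

Product structure explains where the extra power comes from. The \defn{strong product} $H\boxtimes P$ has vertex set $V(H)\times V(P)$, with two distinct vertices adjacent if they are equal or adjacent in each coordinate. Dujmovi\'c et al.~\cite{DJMMUW} showed that every planar graph is contained in such a product, with $P$ a path and $H$ of treewidth at most $8$. Ueckerdt, Wood and Yi~\cite{UWY} lowered this to simple treewidth $6$. When such a theorem is used for colouring, the treewidth of $H$ contributes to the exponent and the path contributes one more. The proofs of Theorem~\ref{Old} pay in the same way, for a quotient of treewidth $t-2$ and then for a path. We show that the two prices never have to be paid in full together.

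\begin{thm}\label{Weak}
For every $t\ge3$, the maximum of $\wcol_r(G)$ over all $K_t$-minor-free graphs $G$ is $\Theta(r^{t-2})$.
\end{thm}

Let $K^*_{s,t}$ be obtained from $K_{s,t}$ by making the side of size $s$ a clique. Van den Heuvel and Wood~\cite{HW} proved that $K^*_{s,t}$-minor-free graphs have $\wcol_r=O(r^{s+1})$, and conjectured $O(r^s)$. Hodor et al.~\cite{HLMR25} obtained $O(r^s\log r)$. The same method proves the conjecture.

\begin{thm}\label{Kst}
For all $s,t\ge1$, every $K^*_{s,t}$-minor-free graph $G$ has $\wcol_r(G)=O(r^s)$.
\end{thm}

For centered colourings we determine the exponent, but a logarithmic gap remains.

\begin{thm}\label{Centered}
For all $t\ge4$ and $p\ge2$, every $K_t$-minor-free graph $G$ has $\chi_p(G)=O(p^{t-2}\log p)$.
\end{thm}

The case $t=5$ extends the $O(p^3\log p)$ bound of D\k{e}bski, Felsner, Micek and Schr\"oder~\cite{DFMS}, which they derived from planar product structure, to all $K_5$-minor-free graphs. Our constants come from the Graph Minor Structure Theorem, whereas those in~\cite{HOQRS} are small and explicit.

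The proofs partition $G$ so that the quotient has treewidth $t-3$ rather than $t-2$. The parts are correspondingly larger. Each is built from trees of cut-vertices and from path-like pieces, and we show that it still costs only $O(r)$. For centered colourings there is a further obstacle: the cut-vertices cannot afford to record their position along $P$. We overcome this with a statement in the spirit of Wagner's theorem on $K_5$-minor-free graphs (Lemma~\ref{Wagner}). The recursion builds on \cite{HOQRS,ISW,HLMR25,HLMR26}. In particular, Lemmas~\ref{Hit} and~\ref{Rings} adapt tools of Hodor et al., and the dyadic order in Lemma~\ref{RingOp} follows \cite{DFMS,HLMR25}.

\section{Proof of Theorems \ref{Weak} and \ref{Kst}}

Components can be treated separately, so we assume that $G$ is connected. We identify a set of vertices with the subgraph it induces. Connected sets are non-empty, and two disjoint sets are \defn{adjacent} if an edge joins them. A \defn{$K_{k,n}$-model} consists of $k$ \defn{hubs} and $n$ \defn{leaves}, which are pairwise disjoint connected sets with every hub adjacent to every leaf. We can \defn{spend} $k$ leaves to make the hubs pairwise adjacent, by merging one leaf into each hub.

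In a tree-decomposition, the intersection of the bags at two adjacent nodes is an \defn{adhesion set}. The \defn{torso} at a node is the subgraph induced by its bag, with each adhesion set at that node made into a clique. We start from the product form of the Graph Minor Structure Theorem.

\begin{thm}[\cite{DJMMUW}]\label{GMPST}
For every $t$ there is $c$ such that every $K_t$-minor-free graph has a tree-decomposition in which each torso, after the deletion of at most $c$ vertices, is contained in $H\boxtimes P$ for some graph $H$ of treewidth at most $c$ and some path $P$.
\end{thm}

An \defn{$a$-frame} of $G$ is a rooted tree-decomposition $(W_x)$ with the following data at each node $x$:
\begin{enumerate}[(F1)]
\item a set $A_x\subseteq W_x$ of at most $a$ vertices, containing the adhesion set between $x$ and its parent;
\item a map $\lambda_x\colon W_x\setminus A_x\to\mathbb{Z}$ whose values at vertices adjacent in the torso differ by at most $1$;
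\item a tree-decomposition of the torso, whose bags are called the \defn{columns} of $x$, such that each column has at most $a$ vertices outside $A_x$ with any given value of $\lambda_x$.
\end{enumerate}
Theorem~\ref{GMPST} gives an $a$-frame with $a=O(1)$. Adhesion sets are cliques in the torsos, so they have bounded size. The set $A_x$ consists of the deleted vertices and the adhesion set towards the parent, $\lambda_x$ is the position along $P$, and the columns come from a tree-decomposition of $H$, with $A_x$ added to every bag.

Fix an $a$-frame. Its columns together are the bags of a tree-decomposition of $G$. Along any walk in $G$, consecutive visits to $W_x$ are equal or adjacent in the torso. For a connected set $D$, let $\tp(D)$ be the node closest to the root whose bag meets $D$. By (F1),
\begin{equation}\label{Top}
\text{if $D$ meets $W_x$ and avoids $A_x$, then $\tp(D)=x$.}
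\end{equation}
In particular, a vertex $v$ lies in $W_x\setminus A_x$ for at most one $x$. We then write $\lambda(v):=\lambda_x(v)$, and otherwise put $\lambda(v):=0$.

Let $D$ be a connected set. A set $Z\subseteq D$ is \defn{$m$-tidy} in $D$ if, for every component $D'$ of $D-Z$, the graph $D-D'$ has at most $m$ components. Connected sets are $1$-tidy. If $Z_1$ is $m_1$-tidy and $Z_2$ is $m_2$-tidy, then $Z_1\cup Z_2$ is $(m_1+m_2)$-tidy. Indeed, let $D'$ be a component of $D-Z_1-Z_2$, and let $D_i\supseteq D'$ be a component of $D-Z_i$. Every component of $D-D'$ meets some $Z_i$, and so contains a component of $D-D_i$.

A \defn{brick of $x$} in $D$ is an $a$-tidy subset of $D$ that lies in a column of $x$. Every brick comes with its node $x$, and its \defn{apices} are the vertices of $A_x\cap D$.

\begin{lem}\label{Hit}
Let $D$ be connected, and let $\FF$ be a collection of connected subsets of $D$ with no $d$ pairwise disjoint members. Then there are fewer than $d$ bricks in $D$ whose union meets every member. If every member meets $W_x$, then they can be taken to be bricks of $x$.
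\end{lem}

\begin{proof}
Fraigniaud and Nisse~\cite{FN} showed that any tree-decomposition of a connected graph can be replaced by one whose bags are subsets of the original bags and in which, for each edge of the tree, the bags on either side have a connected union. Apply this to the columns restricted to $D$. Each new bag $K$ is $1$-tidy. Indeed, a component $D'$ of $D-K$ avoids all bags on the side of some tree edge that contains $K$; these bags form a connected superset of $K$, and every other component of $D-K$ is adjacent to $K$. By the Helly property of subtrees~\cite{RS}, fewer than $d$ of the new bags meet all members.

Now suppose that every member meets $W_x$, and that a chosen bag $K$ is a brick of some $y\ne x$. Let $\sigma$ be the adhesion set at $x$ in the direction of $y$. Every member that meets $K$ meets $\sigma$. Since $\sigma$ is a clique in the torso at $x$ and $|\sigma|\le a$, the set $\sigma\cap D$ is a brick of $x$, and it can replace $K$.
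\end{proof}

All our orders and colourings come from deleting $G$ step by step. An \defn{operation} takes a connected set $D$, its \defn{ground}, and deletes a set $Z\subseteq D$ in a specified order. The components of $D-Z$ are its \defn{leftovers}. The first operation has ground $V(G)$, and each leftover is the ground of a later operation. Thus a connected set lies in the ground of the first operation that deletes one of its vertices. A \defn{brick operation} deletes $O(1)$ bricks together with their apices, the apices first.

A \defn{family} in $D$ is a collection of connected subsets of $D$ such that every connected subset of $D$ containing a member is itself a member. To \defn{clear} a family is to apply operations to $D$, to its leftovers, and so on, until no leftover contains a member.

Fix an integer $k\ge0$. We group the operations into \defn{rounds}. A round $R$ starts with an operation on a connected set $C$, the \defn{ground} of $R$, and continues with operations on some of the resulting leftovers. Let $Z(R)$ be the set of all vertices that it deletes. Each component of $C-Z(R)$ is the ground of a later round. An earlier round $R'$ is a \defn{predecessor} of $R$ if $Z(R')$ contains a neighbour of $C$. We ensure that
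\begin{equation}\label{Inv}
\text{every round $R$ has at most $k$ predecessors, and $Z(R)$ is $4a$-tidy in its ground.}
\end{equation}
If $R$ has fewer than $k$ predecessors, it consists of one brick operation whose only brick is a single vertex. Otherwise, let $R_1,\dots,R_k$ be the predecessors. Let $C_i$ be the ground of $R_i$, and let $C_i'$ be the component of $C_i-Z(R_i)$ containing $C$. The round has two phases.

\emph{Clearing.} There are at most $(4a)^k$ ways to choose a component $J_i$ of $C_i-C_i'$ for every $i$. The grounds $C_i$ are nested, so $J_1,\dots,J_k,C$ are pairwise disjoint. Take these choices in turn. For each choice, in every current leftover, clear the family of connected sets that are adjacent to all of the \defn{hubs} $J_1,\dots,J_k$. The way in which this is done depends on the theorem being proved.

Afterwards no leftover is adjacent to all of $Z(R_1),\dots,Z(R_k)$. Hence something has been deleted, and the rounds that follow again have at most $k$ predecessors.

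\emph{Tidying.} Suppose that for some current leftover $D$, the graph $C-D$ has $m>4a$ components. For each of them choose a neighbour in $D$. The connected subsets of $D$ containing more than $m/2$ of these choices, counted with multiplicity, pairwise intersect. By Lemma~\ref{Hit}, one brick meets them all. Delete it and its apices, which together form a $2a$-tidy set. For each new leftover $D'$, the components of $C-D$ whose chosen neighbour lies outside $D'$ are adjacent to $D-D'$. So $C-D'$ has at most $m/2+2a<m$ components. Repeat until \eqref{Inv} holds.

Note that if a leftover $D$ of the clearing phase is reached by successive operations whose deleted sets are $m_1$-tidy, $m_2$-tidy, and so on, then $C-D$ has at most $\sum_i m_i$ components. Each vertex of $D$ then lies in the grounds of at most $\sum_i m_i$ tidying operations.

A round is \defn{$r$-reachable} from $R$ if it is obtained from $R$ by passing to a predecessor at most $r$ times. The count in the next lemma is the one used in \cite{GKRSS,PS}.

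\begin{lem}\label{Reach}
\textup{(a)} At most $\binom{r+k}{k}$ rounds are $r$-reachable from any round.

\textup{(b)} Let $X$ be connected and let $u\in X$. There are connected sets $X=X_0\supsetneq\dots\supsetneq X_m\ni u$ with the following property. If $R_i$ is the first round to delete a vertex of $X_i$, then $R_m$ deletes $u$, and $R_i$ is a predecessor of $R_{i+1}$ for each $i<m$.
\end{lem}

\begin{proof}
(a) Of any two predecessors of a round, the earlier is a predecessor of the later. We use only this and the bound $k$, and induct on $r+k$. We may assume that $r\ge1$ and that $R$ has an earliest predecessor $R'$. Every round that is reachable from $R$ and later than $R'$ has $R'$ as a predecessor. So at most $\binom{r+k-1}{k-1}$ such rounds are $r$-reachable. A sequence from $R$ that leaves this set of rounds does so by passing to $R'$ or, not at its first step, to a predecessor of $R'$. So all other $r$-reachable rounds are $(r-1)$-reachable from $R'$, and there are at most $\binom{r-1+k}{k}$ of them.

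(b) If $u\notin Z(R_i)$, let $X_{i+1}$ be the component of $X_i-Z(R_i)$ containing $u$. It lies in the ground of $R_{i+1}$ and has a neighbour in $Z(R_i)$.
\end{proof}

It remains to clear families cheaply. A \defn{triangle} of a family in $D$ consists of three disjoint, pairwise adjacent members. A \defn{$d$-star} consists of $d$ disjoint members and a \defn{centre}, which is a connected subset of $D$ that is disjoint from and adjacent to each of them. The following lemma says that, in the absence of triangles, all branching happens at cut-vertices.

\begin{lem}\label{Tree}
Let $\FF$ be a family in $D$ with no triangle. There are a set $Y\subseteq D$ and, if $Y\ne\emptyset$, a tree with vertex set $Y$, such that:
\begin{enumerate}[(a)]
\item no component of $D-Y$ contains a $3$-star;
\item every component of $D-Y$ has at most two neighbours in $Y$;
\item every connected subset of $D$ that meets $Y$ meets it in a subtree.
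\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be the set of vertices $y$ such that at least three components of $D-y$ are members. We use the following fact from~\cite{WL}. For any three vertices of a graph, either there is a $K_3$ minor with the three vertices in distinct branch sets, or there is a vertex $y$ whose deletion leaves no two of them in one component. Apply this after contracting the three members of a $3$-star. The first outcome would give a triangle. In the second outcome, $y$ must lie in the centre. So the centre of every $3$-star contains a vertex $y\in Y$ such that the three members lie in distinct components of $D-y$. This proves (a).

Join two vertices of $Y$ if they are the ends of a path in $D$ with no internal vertex in $Y$. The resulting graph is connected, and (b) and (c) follow once we show that it is acyclic. Suppose that $y_1,y_2,y_3$ are distinct vertices of a cycle, and let $\Omega$ be the union of paths representing the edges of this cycle. Then $\Omega-y$ is connected for every $y\in Y$. Let $F_i$ be a component of $D-y_i$ that is a member and avoids $\Omega$. For $j\ne i$, the set $F_i$ lies in the component of $D-y_j$ containing $\Omega-y_j$. Hence $F_1,F_2,F_3$ are disjoint and form a $3$-star with centre $\Omega$. For any $y\in\Omega\cap Y$, the connected set $\Omega-y$ contains two of $y_1,y_2,y_3$. So two of the $F_i$ lie in one component of $D-y$, contrary to the first paragraph.
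\end{proof}

The \defn{tree operation} roots this tree and deletes $Y$ in order of increasing depth. By (b), $Y$ is $2$-tidy. Families with no large star have a linear structure, which we describe next.

\begin{lem}\label{Rings}
Let $\FF$ be a family in $D$ with no $d$-star, where $d\ge2$. There are a partition of $D$ into \defn{rings} $V_0,\dots,V_m$ and sets $H_0,\dots,H_m$, each a union of fewer than $d$ bricks, such that the following hold for $U_i:=V_0\cup\dots\cup V_i$ and $S_i:=V_i\cap H_i$:
\begin{enumerate}[(a)]
\item $V_0=S_0$, each $U_i$ is connected, and every vertex of $U_i$ with a neighbour in $D-U_i$ lies in $S_i$;
\item for $i\ge1$, every component of $V_i-S_i$ is a component of $D-U_{i-1}-H_i$ and contains no member.
\end{enumerate}
If $D$ and all members meet $W_x$, then all the bricks can be taken to be bricks of $x$.
\end{lem}

\begin{proof}
Let $V_0=H_0$ be a single vertex, chosen in $W_x$ in the last case. Suppose that $U_{i-1}\ne D$. Among the members that are disjoint from and adjacent to $U_{i-1}$, no $d$ are pairwise disjoint. Let $H_i$ meet them all, by Lemma~\ref{Hit}. Let $V_i$ be the set of vertices of $D-U_{i-1}$ that can be reached from $U_{i-1}$ by a path in $D$ with no internal vertex in $U_{i-1}\cup H_i$. Then $V_i\ne\emptyset$ and (a) holds. The components of $V_i-S_i$ are exactly the components of $D-U_{i-1}-H_i$ that are adjacent to $U_{i-1}$. If one of them contained a member, it would itself be a member, and so would meet $H_i$.
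\end{proof}

The \defn{$r$-cost} of an operation with ground $D$ and deleted set $Z$ is the maximum, over $u\in D$, of the number of vertices $v$ such that $v$ is the earliest vertex of $Z$ on some $u$--$v$ path in $D$ of length at most $r$.

A tree operation has $r$-cost $O(r)$. Indeed, by Lemma~\ref{Tree}, $v$ is an ancestor, at distance at most $r$ in the tree, of $u$ or of one of the at most two neighbours of the leftover containing $u$.

A brick operation also has $r$-cost $O(r)$. There are $O(1)$ apices. If $v$ is not an apex and lies in a brick of $x$, then its path avoids $A_x$. Any two such vertices in the same brick are therefore joined by a walk of length at most $2r$ that avoids $A_x$. By (F2) and (F3), the brick contains at most $a(2r+1)$ of them.

The next lemma replaces almost all of the sets $S_i$ by a few paths that run across them.

\begin{lem}\label{PathOp}
Let $\FF$ be a family in $D$ with no $d$-star, where $d=O(1)$. Then $\FF$ can be cleared by one operation of $r$-cost $O(r)$ whose deleted set is $O(1)$-tidy.
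\end{lem}

\begin{proof}
Apply Lemma~\ref{Rings}. Let $\kappa_i$ be the largest $\kappa\ge0$ for which there is a $\kappa$-star whose centre contains $U_i$. Then $d>\kappa_0\ge\dots\ge\kappa_m=0$. Split $\{0,\dots,m\}$ into at most $d$ maximal intervals on which $\kappa_i$ is constant.

Let $[i,j]$ be one of these intervals, and put $\kappa:=\kappa_j$. Take a star with members $F_1,\dots,F_\kappa$ whose centre contains $U_j$. For each $h\le\kappa$, take a path $Q'_h$ in the centre that starts at a neighbour of $F_h$ and ends as soon as it reaches $U_j$. Let $Q_h$ be a shortest path in $U_j$ from the end of $Q'_h$ to $U_0$.

We claim that no member $F$ lies in $U_j-U_i-\bigcup_hQ_h$. Otherwise, $U_i\cup\bigcup_h(Q_h\cup Q_h')$ is a connected set that avoids $F,F_1,\dots,F_\kappa$ and is adjacent to each $F_h$. Adding the interior of a shortest path in $U_j$ from $F$ to $U_i$ makes it the centre of a $(\kappa+1)$-star. This contradicts $\kappa_i=\kappa$.

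The operation deletes the bricks of $H_e$, for every end $e$ of an interval, and all the paths $Q_h$. It deletes the apices of these bricks first, then the bricks, and then the paths. The deleted set is $O(1)$-tidy. By Lemma~\ref{Rings}(a), a member avoiding it lies in $U_{e'}-U_e$ for two consecutive ends $e<e'$. If $e$ and $e'$ belong to one interval, this contradicts the claim. Otherwise $e'=e+1$, which contradicts Lemma~\ref{Rings}(b).

As above, the bricks and apices contribute $O(r)$ to the $r$-cost. Suppose that the earliest deleted vertex of a path $X$ lies on a path $Q_h$ chosen for $[i,j]$, and in none of the bricks. Then $X$ avoids $S_j$, so $X\subseteq U_j$. As $Q_h$ is a shortest path in $U_j$, it contributes at most $2r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Weak}]
The lower bound is from~\cite{GKRSS}. For the upper bound take $k:=t-3$. Consider the family defined by hubs $J_1,\dots,J_k$ in a current leftover. There are no $k+1$ disjoint connected sets that each contain a triangle. Otherwise we could spend $k$ members from $k$ of these sets, and the hubs and the remaining triangle would form a $K_t$ minor. By Lemma~\ref{Hit}, one brick operation therefore destroys all triangles. In each leftover apply the tree operation, and in each of its leftovers apply Lemma~\ref{PathOp} with $d=3$. This clears the family.

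All deleted sets are $O(1)$-tidy. So, including tidying, each vertex lies in the grounds of $O(1)$ operations of any one round, and each of these has $r$-cost $O(r)$.

Order $V(G)$ by time of deletion. Suppose that $v$ is weakly $r$-reachable from $u$ along a path $X$. Then $X$ lies in the ground of the operation that deletes $v$. Since $|X|\le r+1$, Lemma~\ref{Reach}(b) shows that the round deleting $v$ is $r$-reachable from the round deleting $u$. By Lemma~\ref{Reach}(a), there are $\binom{r+k}{k}\cdot O(r)=O(r^{t-2})$ such vertices $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kst}]
The graph $G$ is $K_{s+t}$-minor-free, so it has a frame. Take $k:=s-1$. An $(s+t)$-star in the family defined by $k$ hubs gives a $K_{s,s+t}$-model, with the centre as the last hub. Spending $s$ leaves would give a $K^*_{s,t}$ minor. So Lemma~\ref{PathOp} alone clears the family, and the count above gives $\binom{r+s-1}{s-1}\cdot O(r)=O(r^s)$.
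\end{proof}

\section{Proof of Theorem \ref{Centered}}

A connected set with few colours can be very long, so shortest paths are no longer of use. Instead, vertices in bricks will record $\lambda$ modulo $p+1$ in their colours. Vertices deleted by tree operations cannot afford to do so. We must therefore keep tree operations out of any bag whose columns are already in use. The next lemma makes this possible.

A \defn{separation} of $G$ is a pair $(G_1,G_2)$ of vertex sets covering $V(G)$, with no edge between $G_1\setminus G_2$ and $G_2\setminus G_1$. Its \defn{order} is $|G_1\cap G_2|$.

\begin{lem}\label{Wagner}
For all $k,q\ge1$ there is $N$ with the following property. If a $K_{k+2}$-minor-free graph $G$ has a $K_{k,N}$-model, then $G$ has a separation $(G_1,G_2)$ of order at most $k$ such that each of $G_1\setminus G_2$ and $G_2\setminus G_1$ contains $q$ of the leaves.
\end{lem}

\begin{proof}
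We repeatedly use the following fact, in $G$ and in its minors.
\begin{enumerate}[$(*)$]
\item In a $K_{k,n}$-model with $n\ge k+2$, no two leaves are joined by a path that avoids the hubs.
\end{enumerate}
Otherwise, a shortest such path makes two leaves adjacent, and spending $k$ other leaves gives a $K_{k+2}$ minor.

\emph{Step 1: turning the hubs into paths.} Let $M$ be large in terms of $k$ and $q$, and let $N$ be large in terms of $M$. A tree with many ends (vertices of degree $1$) contains either a vertex of large degree or a path with many branch vertices. Apply this to a spanning tree of one hub, with a pendant edge added towards each leaf. We obtain a path in the hub, possibly a single vertex, that is joined to many leaves by otherwise disjoint paths. Absorb the interiors of the joining paths into those leaves, and discard the other leaves and the rest of the hub. Do this for each hub in turn, and then apply the Erd\H{o}s--Szekeres theorem $k$ times.

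The result is a model whose hubs are paths $P_1,\dots,P_k$ and whose leaves $L_1,\dots,L_M$ each contain an original leaf. Moreover, $L_j$ has a neighbour $v_{i,j}\in P_i$, and $v_{i,1},\dots,v_{i,M}$ occur in this order along $P_i$, possibly with repetitions.

Contract each component of $G-\bigcup_iP_i$ to an \defn{outer} vertex, obtaining a graph $\Gamma$. By $(*)$, the leaves become distinct outer vertices $x_1,\dots,x_M$. Let $\Gamma'$ be the graph on $\bigcup_iV(P_i)$ in which two vertices are adjacent if, in $\Gamma$, they are adjacent or have a common outer neighbour. Let $X$ be the set of neighbours of $x_1,\dots,x_q$, and let $Y$ be the set of neighbours of $x_{M-q+1},\dots,x_M$. A \defn{cut} is a set meeting all $X$--$Y$ paths in $\Gamma'$. Every cut meets every $P_i$.

A cut of size $k$ gives the required separation, so suppose that there is none. Call the edges of the paths $P_i$ \defn{hub edges}. Contract hub edges for as long as this creates no cut of size $k$, keeping the same notation. Some hub edge remains, since $V(\Gamma')$ is a cut. Every hub edge now has both ends in some cut of size $k+1$.

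Call a set with one vertex from each $P_i$ a \defn{transversal}, and call $x_j$ a \defn{middle} leaf if $q<j\le M-q$. We claim that
\begin{equation}\label{Few}
\text{each transversal $S$ equals $\{v_{1,j},\dots,v_{k,j}\}$ for fewer than $k$ middle leaves $x_j$.}
\end{equation}
Suppose not. As $S$ is not a cut, some path in $\Gamma-S$ joins a leaf $x_j$ with $j\le q$ to a leaf $x_{j'}$ with $j'>M-q$. Enlarge $x_j$ by the subpath of each $P_i$ from $v_{i,j}$ up to but excluding $S$, and enlarge $x_{j'}$ likewise. These two sets lie on opposite sides of $S$ along each $P_i$, so they are disjoint. Together with the $k$ middle leaves they contradict $(*)$, where the hubs are the vertices of $S$.

\emph{Step 2: a chain of cuts.} By Menger's theorem, $\Gamma'$ has disjoint $X$--$Y$ paths $Q_0,\dots,Q_k$. A minimum cut has exactly one vertex on each of them. Order the minimum cuts coordinatewise along these paths. It is standard that they are closed under coordinatewise minimum $\wedge$ and maximum $\vee$. Every vertex of $\Gamma'$ lies in a minimum cut, and hence on one of the paths. No edge of $\Gamma'$ joins a vertex strictly before a minimum cut to a vertex strictly after it. Fix a maximal chain $T_0<\dots<T_m$ of minimum cuts.

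Every hub edge $uv$ lies in some $T_h$. To see this, take a minimum cut $T\supseteq\{u,v\}$, and let $h$ be least such that $T_h$ is at or after both $u$ and $v$. If $h=0$, then $T_0\le T$ and we are done. Otherwise $T_{h-1}$ is strictly before one of $u,v$, and hence at or before the other. Then $(T\vee T_{h-1})\wedge T_h$ contains $u$ and $v$, lies between $T_{h-1}$ and $T_h$, and differs from $T_{h-1}$. So it equals $T_h$.

Thus every vertex of $\Gamma'$ lies in $T_h$ for a non-empty interval of indices $h$, and the intervals of the two ends of a hub edge intersect. By \eqref{Few}, $\Gamma'$ has many vertices, so $m\ge1$. Each $P_i$ is connected and meets both $T_{h-1}$ and $T_h$, so it meets $S_h:=T_{h-1}\cap T_h$. Hence $S_h$ is a transversal, and
\[T_{h-1}=S_h\cup\{a_h\},\qquad T_h=S_h\cup\{b_h\},\]
where $a_h$ and $b_h$ are consecutive on one of $Q_0,\dots,Q_k$, and $S_h$ has one vertex on each of the others.

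It follows that $\Gamma'$ has $k+1+m$ vertices and $m+1$ hub edges. Each of the $m+1$ cuts in the chain contains at most one hub edge, so each contains exactly one. Therefore each of $a_h,b_h$ is joined by a hub edge to the vertex of $S_h$ on its own hub. Let $u_h\in S_h$ be this neighbour of $a_h$.

Every clique of $\Gamma'$ lies in some $B_h:=T_{h-1}\cup T_h$: take the least $h\ge1$ such that $T_h$ is at or after the whole clique. In particular this holds for the neighbourhood of each outer vertex. The only two vertices of $B_h$ on a common path $Q_\alpha$ are $a_h$ and $b_h$. So we can realise $Q_0,\dots,Q_k$ as disjoint paths in $\Gamma$, in which an outer vertex whose neighbourhood lies in $B_h$ is used, if at all, only between $a_h$ and $b_h$.

\emph{Step 3: new hubs.} Each $B_h$ contains at most four transversals. By \eqref{Few}, there are at least $(M-2q)/(4k)$ indices $h$ with distinct leaves $y_h$ whose neighbourhoods lie in $B_h$. Each pair $\{a_h,b_h\}$ meets at most two others, and each vertex equals $u_h$ for at most two indices $h$. Since $M$ is large, we can choose $k+2$ of these indices so that, after renumbering the paths:
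\begin{itemize}
\item the pairs $\{a_h,b_h\}$ are disjoint and lie on $Q_0$;
\item the vertices $u_h$ are distinct and lie on $Q_1$;
\item either every $y_h$ has a neighbour in $\{a_h,b_h\}$, or none has.
\end{itemize}
In the first case, enlarge $y_h$ by its neighbours in $\{a_h,b_h\}$. Since $y_h$ has a neighbour on each $P_i$, the enlarged set is adjacent to every vertex of $S_h$. These $k+2$ sets are the leaves of a model with hubs $Q_1,\dots,Q_k$. They all meet $Q_0$, contradicting $(*)$.

In the second case, the neighbourhood of $y_h$ is $S_h$. Let $h'$ and $h''$ be the least and greatest chosen indices. Replace $Q_1$ by its subpath strictly between $u_{h'}$ and $u_{h''}$, and add these two vertices to $y_{h'}$ and $y_{h''}$ respectively. Again we have a model with hubs $Q_1,\dots,Q_k$ and $k+2$ leaves. Two of the leaves are adjacent to $Q_0$, contradicting $(*)$.
\end{proof}

This yields a frame with one more property.

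\begin{lem}\label{Frame}
For every $t\ge4$ there are $a$ and $N$ such that every connected $K_t$-minor-free graph $G$ has an $a$-frame in which no bag $W_x$ meets every leaf of a $K_{t-2,N}$-model in $G$.
\end{lem}

\begin{proof}
By a theorem of Cygan et al.~\cite{CKLPPSW}, $G$ has a rooted tree-decomposition $(B_y)$ with the following properties. Each adhesion set $\sigma_y$ between a node $y$ and its parent has at most $t-2$ vertices. The vertices that appear only at or below a non-root node $y$ form a connected set $D_y$ with neighbourhood $\sigma_y$. Finally, for every separation of order at most $t-2$ and every $y$, one side contains at most $t-2$ vertices of $B_y$. Put $\sigma_y:=\emptyset$ at the root.

By Lemma~\ref{Wagner} with $k=t-2$ and $q=t-1$, no $B_y$ meets every leaf of a $K_{t-2,N}$-model. It remains to find a frame whose bags are subsets of the $B_y$.

For each $y$, let $G_y$ be the minor of $G$ consisting of $B_y$ and, for each child $z$, a vertex $o_z$ obtained by contracting $D_z$. Take an $a'$-frame $(W'_x,A'_x,\lambda'_x)$ of $G_y$ with $a'=O(1)$. For $v\in B_y$, let $\rho(v)$ consist of $v$ and all $o_z$ with $v\in\sigma_z$. For $K\subseteq V(G_y)$, put
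\[\widehat K:=\sigma_y\cup\{v\in B_y:\rho(v)\cap K\ne\emptyset\},\]
so that $|\widehat K|\le t(|K|+1)$. Define $W_x:=\widehat{W'_x}$ and $A_x:=\widehat{A'_x}$, and let the columns of $x$ be the sets $\widehat K$, where $K$ is an old column of $x$.

Each $\rho(v)$ is connected, so $(W_x)$ is a tree-decomposition of the torso at $y$. Attach the root of the decomposition for each child $z$ to a node whose bag contains $\sigma_z$. This gives a tree-decomposition of $G$ satisfying (F1).

For $v\in W_x\setminus\sigma_y$, call $\rho(v)\cap W'_x$ the \defn{trace} of $v$. It is non-empty and induces a subgraph of diameter at most $2$ in the old torso. Suppose that $u,v\notin\sigma_y$ are adjacent in the new torso. Then $\rho(u)\cup\rho(v)$ is connected, or both traces meet the same old adhesion set. In either case the two traces intersect or are adjacent in the old torso. So the new columns form a tree-decomposition of the new torso.

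If $v\notin A_x$, then its trace avoids $A'_x$. Let $\mu(v)$ be the minimum of $\lambda'_x$ on the trace, and put $\lambda_x(v):=\lfloor\mu(v)/3\rfloor$. The values of $\mu$ at adjacent vertices differ by at most $3$, which gives (F2). The traces of the vertices with a given value of $\lambda_x$ use at most five values of $\lambda'_x$, which gives (F3) with the bound $5a't$.
\end{proof}

Fix such a frame, and fix $p\ge2$. From now on, every operation splits its deleted set into an ordered list of \defn{parts}. Some pairs of its parts are declared to be \defn{rivals}, and each leftover is assigned some of its parts as \defn{guards}.

A part is either \defn{thin} or \defn{thick}. A thin part is a single vertex. A thick part has a list of $O(1)$ bricks and consists of $O(1)$ \defn{special} vertices together with vertices of those bricks that are not apices of any of them.

A connected subset $X$ of the ground is \defn{tame} if it does not meet $p+1$ pairwise rival parts. We require the following whenever $X$ is tame and $P$ is the first part that it meets.
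\begin{enumerate}[(G1)]
\item $P$ is a rival of every other part met by $X$, and a guard of every leftover met by $X$.
\item If $P$ is thick and $X$ contains no special vertex of $P$, then the apices of the bricks of $P$ lie neither in $X$ nor in any leftover met by $X$.
\end{enumerate}

A brick operation has one thick part, whose special vertices are the apices and which guards every leftover. In a tree operation all parts are thin. Two of them are rivals if one is an ancestor of the other at distance at most $p$. The guards of a leftover are the ancestors of its neighbours at distance less than $p$, including the neighbours themselves. There are at most $2p$ guards, and (G1) follows from Lemma~\ref{Tree}(c). The following \defn{ring operation} replaces Lemma~\ref{PathOp}.

\begin{lem}\label{RingOp}
Let $\FF$ be a family in $D$ with no $d$-star, where $d=O(1)$. Then $\FF$ can be cleared by one operation that satisfies \textup{(G1)} and \textup{(G2)}, has only thick parts, and deletes an $O(\log p)$-tidy set. Each part has $O(p)$ rivals and each leftover has $O(\log p)$ guards. If $D$ and all members meet $W_x$, then only bricks of $x$ are used.
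\end{lem}

\begin{proof}
Apply Lemma~\ref{Rings}. Let $\ell$ be the least power of $2$ with $\ell\ge(ad+1)(p+1)$. For each index $i$, let $w(i)$ be the largest power of $2$ that divides $i$ and is at most $\ell$; thus $w(0)=\ell$. Order the indices by decreasing $w(i)$, breaking ties arbitrarily.

Let $I_i$ be the union of the rings $V_h$ with $i-w(i)<h\le i+w(i)$. Let $E_i$ be the set of apices of the bricks of $H_i$ that lie in $I_i$, so that $|E_i|\le ad$. The part $P_i$ consists of the vertices of $S_i\cup E_i$ that are not in an earlier part. Its bricks are those of $H_i$, and its special vertices are those in $E_i$.

By Lemma~\ref{Rings}, each leftover lies in a single ring $V_h$ and contains no member. It is a component of the graph obtained from $D$ by deleting $U_{h-1}$, $H_h$, and the $O(\log p)$ sets $E_i$ with $V_h\subseteq I_i$. This gives the tidiness. Let the guards of this leftover be the parts $P_i$ with $|h-i|\le2w(i)$. There are at most five for each value of $w$. Let $P_i$ and $P_j$ be rivals if $|i-j|\le3\ell$.

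Let $X$ be tame. Suppose that $X$ meets rings $V_h$ and $V_{h'}$ with $h'\ge h+\ell$. Then $X$ contains a vertex of each of $S_h,\dots,S_{h+\ell-1}$. These $\ell$ vertices lie in parts with indices in $[h-\ell,h+2\ell]$, at most $ad+1$ in each part. So $X$ meets $p+1$ pairwise rival parts, a contradiction. Hence the indices of the rings met by $X$ differ by less than $\ell$, and any two parts met by $X$ are rivals.

Let $P_i$ be the first part met by $X$. Then $X$ meets $I_i$, and avoids $S_j$ for every index $j$ that comes before $i$. If $w(i)<\ell$, then the indices $i\pm w(i)$ come before $i$ (when they exist), and so $X\subseteq I_i$. If $w(i)=\ell$, then every ring $V_h$ met by $X$ has $|h-i|\le2\ell$. This proves (G1).

If $X$ contains no special vertex of $P_i$, then it meets $S_i$, and so $X\subseteq I_i$ in both cases. The leftovers met by $X$ also lie in $I_i$. Every vertex of $E_i$ lies in an earlier part or is special in $P_i$. This proves (G2).
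\end{proof}

\begin{proof}[Proof of Theorem~\ref{Centered}]
Use rounds with $k:=t-3\ge1$. Clear the family defined by hubs $J_1,\dots,J_k$ in four stages.
\begin{enumerate}[(1)]
\item Destroy all triangles by a brick operation, as in the proof of Theorem~\ref{Weak}.
\item In each leftover $D$, put $x:=\tp(D)$ and consider the members that meet $W_x$. They form a family. An $N$-star in it, together with the hubs, would give a $K_{t-2,N}$-model forbidden by Lemma~\ref{Frame}. Clear this family by a ring operation that uses only bricks of $x$. A leftover that meets $W_x$ now contains no member of the original family.
\item In each leftover of stage (2) that is disjoint from $W_x$, apply the tree operation.
\item In each leftover of stage (3), apply a ring operation with $d=3$.
\end{enumerate}
Including tidying, each vertex lies in the grounds of $O(1)$ tree operations, $O(1)$ ring operations and $O(\log p)$ brick operations of any one round.

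Colour the parts greedily in their order, using disjoint palettes for thin and thick parts. A part $P$ must avoid the colours of its earlier rivals. It must also avoid the colours of the guards of every leftover that contains $P$ and belongs to an operation whose round is $p$-reachable from the round of $P$. Each such round supplies $O(p)$ thin guards and $O(\log p)$ thick guards. By Lemma~\ref{Reach}(a), $O(p^{k+1})$ colours suffice for thin parts and $O(p^k\log p)$ for thick parts.

Give each vertex of a thick part one of $O(1)$ \defn{labels}. Each special vertex gets a label used nowhere else in the part. The label of any other vertex names a brick of the part that contains it. By (F3), the label can also distinguish the vertex from the other non-apex vertices of that brick with the same value of $\lambda$.

A vertex in a thin part is coloured by the colour of its part. A vertex $v$ in a thick part is coloured by the triple consisting of the colour of its part, its label, and $\lambda(v)\bmod(p+1)$. This uses $O(p^{k+1}\log p)=O(p^{t-2}\log p)$ colours.

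Let $X$ be a connected set that receives at most $p$ colours. Rivals have distinct colours, so every connected subset of $X$ is tame for any operation whose ground contains it. Let $P$ be the first part that meets $X$, and let $O$ be its operation.

We first show that no other part $P'$ that meets $X$ has the colour of $P$. Apply Lemma~\ref{Reach}(b) to a vertex $u\in X\cap P'$, and let $P_i$ be the first part meeting $X_i$. For $i<j$, the part $P_j$ lies in a leftover of the operation of $P_i$, and $X_i$ meets this leftover. By (G1), $P_i$ is one of its guards. So $P_i$ and $P_j$ have different colours whenever $j-i\le p$. Since $X$ has at most $p$ colours, $m<p$. Thus the round of $P$ is $p$-reachable from the round of $P'$. By (G1), $P$ is a rival of $P'$ or a guard of the leftover of $O$ containing $P'$. In either case their colours differ.

If $P$ is thin, or if $X$ contains a special vertex of $P$, we have found a colour that appears exactly once. Otherwise take $v\in X\cap P$, and let the label of $v$ name a brick of $x$. By (G2), $A_x$ is disjoint from $X$ and from every leftover of $O$ that meets $X$.

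We claim that no vertex $y\in X\cap W_x$ is a thin part. Suppose that one is. Then $y$ was deleted in stage (3) of some clearing, after $O$. Let $O'$ be the stage (2) operation immediately before that, with ground $D'\ni y$. If $O'=O$, then $x=\tp(D')$ by the choice of bricks in stage (2). Otherwise $D'$ lies in a leftover of $O$ that meets $X$. Then $D'$ avoids $A_x$ and meets $W_x$, so again $x=\tp(D')$, by \eqref{Top}. But stage (3) is applied only to leftovers that are disjoint from the bag at $\tp(D')$. This contradiction proves the claim.

The set $X\cap W_x$ is connected in the torso and avoids $A_x$. By (F2), the values of $\lambda$ on it form an interval of integers. By the claim, each of its vertices records $\lambda$ modulo $p+1$. So the interval has at most $p$ elements, and these have distinct residues. Now any vertex of $X$ with the colour of $v$ lies in $P$, has the label of $v$, and has the same value of $\lambda$. It therefore equals $v$. Hence the colouring is $p$-centered.
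\end{proof}

Two questions remain. The first is whether the factor $\log p$ in Theorem~\ref{Centered} can be removed. It enters only through Lemma~\ref{RingOp}, and removing it for $t=5$ would give $p$-centered colourings of planar graphs with $O(p^3)$ colours. The second concerns other excluded minors. Hodor et al.~\cite{HLMR26} determine the growth of $\wcol_r$ and $\chi_p$ in every proper minor-closed class to within a linear factor. Theorems~\ref{Weak} and~\ref{Centered} show that, when a complete graph is excluded, the lower exponent is the true one. For which excluded minors is this so?

\end{document}
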